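# Borel's property for surface groups, by taking a square root

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Larsen proved that the fundamental group of every closed surface except the Klein bottle has Borel's property, and that certain double word maps are dominant. We give a short proof of both theorems from one explicit family of representations near the trivial one. The proof uses no irreducibility theorem for representation varieties, no point counting, no $p$-adic fields and no residual freeness. It does not assume Borel's theorem, which it reproves over $\mathbb C$.

## 1. Introduction

Algebraic groups are taken over $\mathbb C$, semisimple groups are connected, and $[x,y]=xyx^{-1}y^{-1}$. A group $\Pi$ has *Borel's property* if, for every semisimple group $G$ and every $\gamma\in\Pi$ of infinite order, the set $\{\rho(\gamma):\rho\in\operatorname{Hom}(\Pi,G)\}$ is Zariski dense in $G$. Borel [Bo] proved that free groups have this property.

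We reprove two theorems of Bou-Rabee and Larsen. Their numbering is that of the arXiv version.

**Theorem A** ([BL, Theorem 1.2]). *The fundamental group of a closed connected surface $\Sigma$ has Borel's property if and only if $\Sigma$ is not the Klein bottle. In particular, it is torsion-free and has Borel's property if and only if $\Sigma$ is neither the Klein bottle nor the projective plane.*

**Theorem B** ([BL, Theorem 1.1]). *Let $k\ge2$ and $w_1=[x_1,x_2]\cdots[x_{2k-1},x_{2k}]$. Let $w_2$ be a word in $x_1,\dots,x_{2k}$ outside the normal closure of $w_1$. Then $(w_1,w_2):G^{2k}\to G\times G$ is dominant for every semisimple group $G$.*

### The known proofs

In [BL], the residually free surface groups are handled by combining Borel's theorem with theorems of G. Baumslag [Ba1] and B. Baumslag [BB]. The difficult case is

$$\Gamma=\langle a,b,c\mid c^2=[a,b]\rangle .$$

This is the fundamental group of $\mathbb T^2\#\mathbb{RP}^2$, the connected sum of three projective planes. It is not residually free [Ly]. For this group, [BL, §3.1] takes four steps.

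1. The variety $\operatorname{Hom}(\Gamma,\mathrm{SL}_n)$ is shown to be irreducible by counting points over finite fields. This uses the Frobenius–Schur formula, the character degree estimates of Liebeck and Shalev, and the Lang–Weil theorem.
2. The case $\mathrm{SL}_2$ uses hyperbolic uniformization and a lifting theorem of Seppälä and Sorvali.
3. The case $\mathrm{SL}_3$ uses a $p$-adic division algebra and the $p$-adic implicit function theorem.
4. Induction gives $\mathrm{SL}_n$. Other groups follow from the existence of subgroups of maximal rank and type $A$.

The proof of Theorem B in [BL, §4] uses Borel's theorem, residual freeness, the irreducibility and dimension of the representation variety (Li [Li] and Weil), and the flatness criterion for Cohen–Macaulay varieties.

I know of no later simplification of either proof. Later work on surface groups in this setting, such as [BGL, LRW], concerns strongly dense representations.

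### What is new

The contribution of this paper is the proof. For $(A,B)\in G^2$ near $(1,1)$, define $\rho_{A,B}:\Gamma\to G$ by

$$a\mapsto A,\qquad b\mapsto B,\qquad c\mapsto\exp\bigl(\tfrac12\log[A,B]\bigr).$$

Write $\gamma(A,B)=\rho_{A,B}(\gamma)$. This is holomorphic in $(A,B)$. Throughout, $U$ denotes a connected Euclidean open neighbourhood of $(1,1)$, small enough for the logarithm to be defined. Both theorems follow quickly from this local statement.

**Theorem C.** *For every $\gamma\ne1$ in $\Gamma$ and every semisimple group $G$, the set $\gamma(U)$ is Zariski dense in $G$.*

The four steps above are replaced as follows.

1. The irreducibility we need comes from the identity theorem, because $U$ is connected.
2. In $\mathrm{SL}_2$, the square root of $[A,B]$ is proportional to $1+[A,B]$. We evaluate at one pair of integer matrices where this has rank one (Lemma 1).
3. The $p$-adic argument becomes a look at the lowest term of a power series (Lemma 2).
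4. A single induction on rank treats all semisimple groups.

The strategy of finding a hypersurface in the image closure and then a point outside it is Borel's. The use of division algebras to find that point goes back to Deligne and Sullivan [DS]. Lemma 2 adapts the classical proof that twisted power series form a domain. Different Levi subgroups are compared case by case in [BL] and in the Lie algebra analogue [BGKP]. Smoothness at the trivial representation is used in step 3 of [BL], and extracting roots by power series appears in [Ba2]. Lemma 1 is related to Shalen's leading coefficient argument for amalgams [Sh].

### Background used

We use the classification of surfaces, elementary facts about free groups, generic smoothness in characteristic zero, and the basic structure theory of semisimple groups. From the latter we recall three facts about a maximal torus $T\subset G$ with Weyl group $W$ (see [Hu, Chapters 1 and 3]).

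* **(G1)** The conjugates of $T$ are Zariski dense in $G$.
* **(G2)** The closure of every conjugacy class meets $T$.
* **(G3)** The finite quotient map $T\to T/W$ extends to a conjugation-invariant morphism $\pi:G\to T/W$. For $\mathrm{SL}_n$, it records the eigenvalues.

We also use the following consequence of the identity theorem.

* **(I)** Let $f$ be a holomorphic map from a connected complex manifold $M$ to an affine variety $V$. The Zariski closure of $f(M)$ is irreducible, and it is unchanged if $M$ is replaced by a nonempty open subset.

Indeed, the ideal of this closure is the kernel of $f^*:\mathbb C[V]\to\mathcal O(M)$. The ring $\mathcal O(M)$ is a domain, and restriction to a nonempty open subset is injective.

## 2. Proof of Theorem C

Fix $\gamma\neq1$ in $\Gamma$.

**Lemma 1.** *For $G=\mathrm{SL}_2$, the map $\gamma(A,B)$ is not identically $1$ on $U$.*

*Proof.* Let $F$ be the free group on $a,b$, and put $u=[a,b]$. Since $c^{-1}=cu^{-1}$, we can write

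$$\gamma=g_0\,c\,g_1\,c\cdots c\,g_m,\qquad g_i\in F.$$

Take $m\ge0$ minimal. Since $cu^jc=u^{j+1}$, we have $g_i\notin\langle u\rangle$ for $0<i<m$. Define a matrix-valued polynomial function on $\mathrm{SL}_2\times\mathrm{SL}_2$ by

$$P(A,B)=g_0(A,B)\,(1+[A,B])\,g_1(A,B)\cdots(1+[A,B])\,g_m(A,B).$$

On $U$, the Cayley–Hamilton theorem for $C=c(A,B)$ gives $1+[A,B]=1+C^2=(\operatorname{tr}C)\,C$. Hence $P(A,B)=(\operatorname{tr}C)^m\gamma(A,B)$. If the lemma were false, $P$ would take scalar values on $U$, and therefore everywhere. We show that it is not scalar at the classical generators of the commutator subgroup of the modular group:

$$A_0=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad B_0=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\qquad N:=1+[A_0,B_0]=\begin{pmatrix}0&0\\-6&0\end{pmatrix}.$$

Write $\bar g=g(A_0,B_0)$ for $g\in F$, and let these matrices act by Möbius transformations. Put

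$$I_{a^{-1}}=(-\infty,-1),\quad I_b=(-1,0),\quad I_a=(0,1),\quad I_{b^{-1}}=(1,\infty).$$

The matrix $A_0$ maps $(-1,\infty)$ onto $I_a$, and $B_0$ maps $(-\infty,1)$ onto $I_b$. It follows that $\bar x(I_y)\subset I_x$ for all letters $x,y\in\{a^{\pm1},b^{\pm1}\}$ with $y\ne x^{-1}$. A nonempty reduced word thus maps three of the four intervals into a single one. So $\bar g$ is not scalar when $g\ne1$. This settles the case $m=0$ and shows that $g\mapsto\bar g$ is injective.

Now let $m\ge1$. If the upper right entry $\bar g_{12}$ of $\bar g\in\mathrm{SL}_2(\mathbb Z)$ vanishes, then $\bar g=\pm\left(\begin{smallmatrix}1&0\\ *&1\end{smallmatrix}\right)$, which commutes with $\bar u$. Then $g$ commutes with $u$. As $u$ is not a proper power in $F$, this forces $g\in\langle u\rangle$. Therefore $(\bar g_i)_{12}\ne0$ for $0<i<m$.

Since $N\bar gN=-6\,\bar g_{12}N$, the matrix $P(A_0,B_0)$ is a nonzero multiple of $\bar g_0N\bar g_m$. It has rank one, so it is not scalar. ∎

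**Lemma 2.** *For $G=\mathrm{SL}_n$ with $n\ge2$, some matrix in $\gamma(U)$ does not have $1$ as an eigenvalue.*

*Proof.* Let $\zeta$ be a primitive $n$th root of unity. Let $D=\operatorname{diag}(1,\zeta,\dots,\zeta^{n-1})$, and let $S$ be the cyclic permutation matrix with $DS=\zeta SD$. The matrices $D^iS^j$ with $0\le i,j<n$ and $(i,j)\neq(0,0)$ form a basis of $\mathfrak{sl}_n$.

By Lemma 1 and the inclusion $\mathrm{SL}_2\subset\mathrm{SL}_n$, there are arbitrarily small $X,Y\in\mathfrak{sl}_n$ with $\gamma(e^X,e^Y)\ne1$. Expand $X$ and $Y$ in the basis above, and replace each $D^iS^j$ by $s^it^jD^iS^j$. This gives $\mathfrak{sl}_n$-valued polynomials $X(s,t)$ and $Y(s,t)$ without constant term. If $X,Y$ are small enough, then $(e^{X(s,t)},e^{Y(s,t)})\in U$ for $|s|,|t|<2$. On this bidisc,

$$\Phi(s,t)=\gamma\bigl(e^{X(s,t)},e^{Y(s,t)}\bigr)-1$$

is holomorphic, and $\Phi(1,1)\ne0$.

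Because $DS=\zeta SD$, the formal series

$$\sum_{i,j\ge0}\lambda_{ij}\,s^it^jD^iS^j,\qquad\lambda_{ij}\in\mathbb C,$$

form an algebra. If $Q$ lies in this algebra and has no constant term, then $\exp Q$ and $\log(1+Q)$ lie in it too. Hence the Taylor series of $\Phi$ has this form.

Let $(i,j)$ be lexicographically least with $\lambda_{ij}\ne0$ in that series. The coefficient of $s^{ni}t^{nj}$ in $\det\Phi$ is then $\det(\lambda_{ij}D^iS^j)\ne0$. So $\det\Phi$ is not identically zero. ∎

*Proof of Theorem C.* Let $Z_G$ be the Zariski closure of $\gamma(U)$ in $G$. By (I), it is irreducible and independent of $U$. A homomorphism $f:H\to G$ of semisimple groups commutes with exponential maps, so $f(\gamma(A,B))=\gamma(f(A),f(B))$ near $(1,1)$. Hence

$$f(Z_H)\subset Z_G. \tag{1}$$

In particular, $Z_G$ is invariant under conjugation.

We prove $Z_G=G$ by induction on the rank $r$, the case $r=0$ being trivial. By (1), we may assume that $G$ is simply connected. Let $\omega_1,\dots,\omega_r:T\to\mathbb C^\times$ be the fundamental weights. Then $T_i=\ker\omega_i$ is the $(r-1)$-dimensional torus generated by the simple coroots other than the $i$th. It lies in the semisimple subgroup of rank $r-1$ obtained by deleting the $i$th node of the Dynkin diagram. By induction and (1), $T_i\subset Z_G$.

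Suppose that $Z_G\ne G$. By (G1), $Z_G\cap T$ is a proper closed $W$-stable subset of $T$. By (G2) and (G3), $\pi(Z_G)=\pi(Z_G\cap T)$, which is a proper closed subset of $T/W$. It is irreducible, and it contains the closed sets $\pi(T_i)$ of dimension $r-1$. Therefore

$$\pi(Z_G)=\pi(T_1)=\dots=\pi(T_r). \tag{2}$$

Each irreducible set $T_i$ thus lies in $\bigcup_{\sigma\in W}\sigma T_1$. So $T_i=\sigma T_1$ for some $\sigma$, which means that $\omega_i=\pm\sigma\omega_1$. All the fundamental weights therefore lie in $W\omega_1\cup W(-\omega_1)$.

A Weyl orbit contains only one dominant weight, so $r\le2$. If $r=2$, the two orbits are distinct, so $-1\notin W$. This excludes the types $A_1\times A_1$, $B_2$ and $G_2$. Hence $G$ is $\mathrm{SL}_2$ or $\mathrm{SL}_3$.

In these groups, $T_1$ consists of the diagonal matrices with first entry $1$. By (2), every element of $Z_G$ has $1$ as an eigenvalue. This contradicts Lemma 2. ∎

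## 3. Proof of Theorem A

**Lemma 3.** *If $\Sigma$ is a closed connected surface with $\chi(\Sigma)<0$, then $\pi_1(\Sigma)$ embeds in $\Gamma$. If $\Sigma$ is orientable, with standard generators $x_1,\dots,x_{2k}$, the embedding can be chosen so that $x_1\mapsto a$ and $x_2\mapsto b$.*

*Proof.* The surface $\Sigma_0=\mathbb T^2\#\mathbb{RP}^2$ is the union of a Möbius band and a one-holed torus $H$. The latter has generators $a,b$ and boundary $[a,b]$. Coverings are injective on $\pi_1$, so we construct a covering $\Sigma\to\Sigma_0$.

For any closed surface $M$, an $m$-sheeted covering $\mathbb T^2\to\mathbb T^2$ induces a covering

$$\mathbb T^2\#\underbrace{M\#\cdots\#M}_{m}\longrightarrow\mathbb T^2\#M,$$

because the disc used to form the sum lifts to $m$ discs. Taking $M=\mathbb{RP}^2$ gives every nonorientable surface with $\chi<0$.

The orientation double cover of $\Sigma_0$ is $\mathbb T^2\#\mathbb T^2$, made of two copies of $H$ joined by an annulus. Taking $M=\mathbb T^2$ and $m=k-1$ gives a further cover of genus $k$, to which $H$ lifts homeomorphically. The complement of one such lift is orientable of genus $k-1$, with one boundary circle. Van Kampen's theorem gives the standard presentation, with $x_1,x_2$ the lifts of $a,b$. ∎

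*Proof of Theorem A.* By Theorem C, $\Gamma$ has Borel's property. This property passes to subgroups, so Lemma 3 settles all surfaces with $\chi<0$. Four surfaces remain.

* The sphere and the projective plane have finite fundamental groups, so there is nothing to prove.
* For the torus, a nonzero element of $\mathbb Z^2$ survives under one of the two projections to $\mathbb Z\cong\langle a\rangle\subset\Gamma$. Theorem C then applies.
* In the Klein bottle group $\langle x,y\mid yxy^{-1}=x^{-1}\rangle$, the element $x$ has infinite order. Every homomorphism to $\mathrm{SL}_3$ sends it into the subvariety $\{g:\operatorname{tr}g=\operatorname{tr}g^{-1}\}$. This subvariety is proper, as it omits $\operatorname{diag}(2,2,\frac14)$. So Borel's property fails.

The last assertion of the theorem follows because the projective plane is the only closed surface whose fundamental group has torsion. ∎

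## 4. Proof of Theorem B

We need only one suitable subvariety of the fibre $w_1^{-1}(1)$, and no information about the rest of that fibre.

**Lemma 4.** *Let $w_1,w_2:G^d\to G$ be morphisms, and let $V\subset w_1^{-1}(1)$ be an irreducible closed subvariety. Suppose that $w_2|_V$ is dominant, and that $w_1:G^d\to G$ is a submersion at some point of $V$. Then $(w_1,w_2)$ is dominant.*

*Proof.* The points of $V$ at which $w_1$ is a submersion form a nonempty Zariski open set. By generic smoothness, this set contains a smooth point $p$ of $V$ at which $w_2|_V$ is a submersion. At $p$, the map $dw_1$ is onto, and $dw_2$ is already onto on the subspace $T_pV\subset\ker dw_1$. So $d(w_1,w_2)$ is onto at $p$, and the image of $(w_1,w_2)$ contains a nonempty Euclidean open set. ∎

*Proof of Theorem B.* By Lemma 3, regard $\Pi=\langle x_1,\dots,x_{2k}\mid w_1\rangle$ as a subgroup of $\Gamma$, with $x_1=a$ and $x_2=b$. Let $V\subset G^{2k}$ be the Zariski closure of the set of points

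$$p(A,B)=\bigl(A,\,B,\,\rho_{A,B}(x_3),\dots,\rho_{A,B}(x_{2k})\bigr),\qquad(A,B)\in U.$$

Then $V\subset w_1^{-1}(1)$, and $V$ is irreducible by (I). Since $w_2\ne1$ in $\Pi$, Theorem C shows that $w_2|_V$ is dominant.

Theorem C for $\gamma=[a,b]$ shows that the commutator map $G^2\to G$ is dominant. By generic smoothness, it is a submersion at some $(A,B)\in U$. Varying only the first two coordinates, we see that $w_1$ is a submersion at $p(A,B)$. Lemma 4 finishes the proof. ∎

## 5. Remarks

The proofs above are complete and do not depend on these remarks.

**Nonorientable relators.** Theorem B also holds for $w_1=x_1^2\cdots x_d^2$ with $d\ge3$. Define $V\subset G^d$ in the same way, using any embedding from Lemma 3. It contains $(1,\dots,1)$, where $dw_1(X_1,\dots,X_d)=2\sum X_i$ is onto. So Lemma 4 applies.

**Theorem B from quoted results.** If one quotes Borel's theorem and the residual freeness of $\Pi$, as [BL] does, then Lemma 4 gives Theorem B without Sections 2 and 3. As $\Pi$ has trivial centre, some commutator $[w_2,g]$ is nontrivial in $\Pi$. It survives in a free quotient $F_r$, necessarily with $r\ge2$. Take $V=\operatorname{Hom}(F_r,G)\subset w_1^{-1}(1)$. Then $w_2|_V$ is dominant by Borel's theorem.

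Since the Lie algebra of $G$ is generated by two elements, $V$ contains a tuple with finite centralizer. The rank of $dw_1$ at a tuple is the codimension of its centralizer [Go, §3.7], so $w_1$ is a submersion there. Thus Li's theorem and the flatness criterion are unnecessary on this route too.

**Groups with torsion.** The negative result for hyperbolic von Dyck groups $\langle x,y\mid x^p,y^q,(xy)^r\rangle$ follows from rigidity in $\mathrm{SL}_2$, as [BL] remarks. Concretely, the trace of any word is a polynomial in the traces of $x$, $y$ and $xy$, by the Fricke trace identities. It therefore takes only finitely many values, even for an element of infinite order. The other results of [BL], on the Tits alternative and on further groups with torsion, are not treated here.
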